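\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{xmpl}{Example}[section]
\newtheorem*{prblm}{Problem}
\newtheorem*{qstn}{Question}

\title[Krull dimension of tautological rings]{Krull dimension of tautological rings via circle actions}
\author{Claude}
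\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
For a smooth bundle $\pi:E\to B$ of closed oriented surfaces of genus $g\geq2$, let $e$ be the Euler class of the vertical tangent bundle $T_\pi$. Integrating the powers of $e$ along the fibers gives the Miller--Morita--Mumford classes. For the universal bundle, the ring that they generate is called the tautological ring. It is finite-dimensional, and Looijenga \cite{Loo} showed that it vanishes above degree $2g-4$.

The construction applies to any closed connected oriented manifold $M$ of dimension $2n$. A polynomial $c$ in the Euler class $e$ and the Pontryagin classes $p_1,\dots,p_n$ (where $p_n=e^2$) defines a class
\[\kappa_c=\pi_!\big(c(T_\pi)\big)\in H^{|c|-2n}(B\Diff^+(M);\Q).\]
These classes generate the tautological ring $R^*(M)$. Using instead the group $\Diff(M,D)$ of diffeomorphisms fixing a $2n$--disc pointwise, one gets a quotient $R^*(M,D)$. The analogs of surfaces are the manifolds
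\[W_g^{2n}=\#^g(S^n\times S^n).\]
When $n\geq3$ is odd, Galatius, Grigoriev and Randal-Williams \cite{GGR}, building on \cite{Gri}, determined their tautological rings modulo nilpotent elements. For all $g\geq2$, the ring $R^*(W_g^{2n})$ has Krull dimension $n-1$. Moreover, $R^*(W_g^{2n},D)$ is finite-dimensional, as for surfaces. Their argument needs the middle cohomology to lie in odd degree, which leaves the following:

\begin{prblm}
For $n$ even, what is the Krull dimension of $R^*(W_g^{2n})$? Is it bounded in $g$? Is $R^*(W_g^{2n},D)$ finite-dimensional?
\end{prblm}

Even for $S^2\times S^2$, Randal-Williams \cite{RW} left the two possibilities $3$ and $4$. Our main result answers the first question in dimension $4$, and answers the other two negatively for every even $n$. We write $\trdeg R$ for the largest number of algebraically independent elements in a commutative $\Q$--algebra $R$.

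\begin{thma}
Let $n\geq2$ be even, let $g\geq1$, and put $r=\lceil 3n/4\rceil$.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item We have $\Kdim R^*(W_g^{2n})\geq n+gr$ and $\Kdim R^*(W_g^{2n},D)\geq gr$.
\item If $n=2$, both are equalities:
\[\Kdim R^*(W_g^{4})=2g+2,\qquad \Kdim R^*(W_g^{4},D)=2g.\]
In particular, $R^*(S^2\times S^2)$ has Krull dimension $4$.
\item For every even $n$, the subrings of $R^*(W_g^{2n})$ and $R^*(W_g^{2n},D)$ generated by the classes $\kappa_{ec}$ have transcendence degree exactly $n+gr$ and $gr$.
\end{enumerate}
\end{thma}

The usual way to show that a tautological class is not nilpotent is to restrict it to a torus acting on the manifold. The group $\Diff(M,D)$ has no non-trivial compact subgroup, so the classes that Theorem A finds in $R^*(W_g^{2n},D)$ cannot be detected in that way. They can also be moved to other manifolds.

\begin{corb}
Let $n$ be even and let $M$ be any closed connected oriented $2n$--manifold. Then $R^*(M\#W_g^{2n})$ contains a polynomial ring on $g\lceil 3n/4\rceil$ generators.
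\end{corb}

For instance, this applies to $K3\#W_g^4$, which has no non-trivial circle action by \cite{AH}. We do not decide the following:

\begin{qstn}
Are the inequalities in Theorem A(i) equalities for even $n\geq4$?
\end{qstn}

The closest earlier work is \cite{RW}. There, upper bounds come from a trace identity and the family signature theorem, and lower bounds come from localization for torus actions. We use the same two sources of relations, organized through a Frobenius algebra as in Prigge \cite{Pri}. A torus acting effectively on $W_g^{2n}$ with $n$ even has a fixed point and so has rank at most $n$. Hence no single action gives a bound that grows with $g$. In dimension $4$, Baraglia \cite{Bar} used gauge theory to determine the tautological rings of $\mathbb{CP}^2$ and $\mathbb{CP}^2\#\mathbb{CP}^2$; his method is for definite intersection forms.

We borrow the language of tangential weight graphs from Hart \cite{Hart}. He identifies certain implicitly defined $4$--manifolds from the theory of Anosov representations, among them $W_1^4$ and $W_2^4$. To do so, he finds the tangential weights of a circle action and matches them with those of an equivariant sum of standard actions. We attach weights to the universal bundle. Although it carries no action, each complex point of its cohomology ring has finitely many ``fixed points'' with complex ``tangential weights''. The signature theorem forces these weights to be shared between fixed points, as they are along the edges of a tangential weight graph \cite{JM,Hart}. This gives the upper bounds.

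The most freedom is left when the fixed points pair off like the poles of a sphere. We realize that pattern by gluing linear spheres along free $(n-1)$--spheres. For $n=2$ these are sums along free orbits, which occur in Fintushel's classification \cite{Fin}. For $n\geq4$ we use subgroups of the circle of large prime order, a device also used by Galatius and Randal-Williams \cite{GR}. To obtain a fixed disc, one of the spheres must carry the trivial action, and then it has no free sphere to glue along. We show with embedding calculus that it has enough of them up to homotopy. This step is an analog for embeddings of Goodwillie's theorem on the localized equivariant homology of free loop spaces \cite{Goo}.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:taut} collects the facts about tautological classes that we need. Section \ref{sec:sums} builds the model bundles and computes their classes from the weights (Theorem \ref{Model}). Section \ref{sec:emb} handles the trivial action (Theorem \ref{Euler}). Section \ref{sec:weights} attaches weights to the universal bundle and proves the upper bounds. Section \ref{sec:krull} proves the lower bounds and concludes.

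\section{Tautological classes and sphere bundles}\label{sec:taut}
From now on $n\geq2$ is even, $g\geq1$, and $W_g=W_g^{2n}$. We put $m=\lfloor n/4\rfloor$, so that $r=n-m$. The letter $\ell$ denotes an odd prime.

\subsection{Finiteness results}
\begin{prop}[{\cite[Thm.\ A]{RW}}]\label{FinGen}
If $H^*(M;\Q)$ is concentrated in even degrees, then $R^*(M)$ is a finitely generated $\Q$--algebra.
\end{prop}

Consequently $\Kdim=\trdeg$ for $R^*(W_g)$ and for its quotient $R^*(W_g,D)$.

\begin{prop}[\cite{Kup}]\label{Kupers}
If $M$ is a closed oriented $2$--connected manifold of dimension other than $4,5,7$, then each integral homology group of $B\Diff^+(M)$ is finitely generated.
\end{prop}

The result in \cite{Kup} allows local coefficients that are finitely generated as abelian groups. So the same conclusion holds for $B\Diff(M,D)$, which fibers over $B\Diff^+(M)$ with fiber the oriented frame bundle of $M$.

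\subsection{Cutting and pasting}
Here cohomology has coefficients in $\Q$ or $\F_\ell$, and $c$ is a monomial in the Pontryagin classes.

\begin{defn}
Let $\pi:K\to B$ be a smooth bundle of compact oriented $2n$--manifolds, with fiberwise boundary $\partial K$. Suppose that $c(T_\pi)$ vanishes on $\partial K$. Choose a lift $\tilde c\in H^*(K,\partial K)$ and set $\kappa_{ec}(K)=\pi_!(e\cdot\tilde c)$.
\end{defn}

\begin{lem}\label{Additive}
The class $\kappa_{ec}(K)$ depends neither on the lift nor on the orientation. It is zero if $c(T_\pi)$ vanishes on $K$. If a bundle of closed manifolds is cut along a bundle of hypersurfaces on which $c(T_\pi)$ vanishes, then its class $\kappa_{ec}$ is the sum of those of the pieces.
\end{lem}
\begin{proof}
Two lifts differ by $\delta z$ with $z\in H^*(\partial K)$. We have $e\cdot\delta z=\delta(e|_{\partial K}\cdot z)=0$, because $T_\pi$ has a nowhere zero section over $\partial K$. Reversing the orientation changes the signs of both $e$ and $\pi_!$. If $c(T_\pi)=0$, take $\tilde c=0$. For the last claim, lift $c(T_\pi)$ to a class relative to the hypersurfaces and apply excision.
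\end{proof}

\begin{xmpl}\label{Sphere}
Let $V$ be an oriented vector bundle of rank $2n$, and let $S^V=S(V\oplus\R)$ be its fiberwise one-point compactification. Then $T_\pi\oplus\R\cong\pi^*(V\oplus\R)$. Since $\chi(S^{2n})=2$, we get $\kappa_{ec}(S^V)=2c(V)$.
\end{xmpl}

\section{Sums of linear actions along free spheres}\label{sec:sums}
Let $C$ be $S^1$ or its subgroup $\Z/\ell$. We use coefficients $\Q$ in the first case and $\F_\ell$ in the second. Let $u\in H^2(BC)$ be the Euler class of the standard representation. A complex representation $V$ with weights $w_1,\dots,w_n$ has
\[p_j(V)=\sigma_j(w_1^2,\dots,w_n^2)\,u^{2j},\]
where $\sigma_j$ is the elementary symmetric polynomial. The group $C$ acts freely on $X=S^{n-1}\subseteq\CC^{n/2}$ by scalars. We put $X_g=X\times\{1,\dots,g\}$.

\subsection{The model bundles}
\begin{defn}
A \emph{gluing datum} consists of orthogonal $C$--representations $V_0,\dots,V_g$ of real dimension $2n$ and, for $1\leq i\leq g$,
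\begin{enumerate}
\item an equivariant embedding $\iota_i:X\to V_i$;
\item a smooth equivariant map $t_i:X\to\Isom(V_i,V_0)$ to the space of linear isometries, which is null-homotopic when the action is forgotten.
\end{enumerate}
\end{defn}

For $U\subseteq X_g$ open, let $\Mono(U)$ be the space of fiberwise linear injections $TU\to V_0$. A gluing datum defines an equivariant element $\tau\in\Mono(X_g)$, equal to $t_i\circ d\iota_i$ on the $i$--th sphere. Define
\[Y(U)=\{(f,\gamma): f:U\to V_0\text{ an embedding},\ \gamma\text{ a path in }\Mono(U)\text{ from }df\text{ to }\tau|_U\}.\]
The group $C$ acts on $Y=Y(X_g)$ through its actions on $X_g$ and $V_0$. We write $Y_{hC}=EC\times_CY$.

The space of linear injections $\R^{n-1}\to\R^{2n}$ is $n$--connected, so $\Mono(X_g)$ is connected and simply connected. The space of embeddings $X_g\to\R^{2n}$ is connected by general position, as $2n=2(n-1)+2$. Hence $Y$ is connected.

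\begin{thm}\label{Model}
Fix a gluing datum, a compact smooth manifold $B$ (possibly with boundary), and a map $B\to Y_{hC}$. There is a smooth oriented bundle over $B$ with fiber $W_g$ such that
\begin{equation}\label{eq:model}
\kappa_{ec}=2\sum_{i=0}^g c(V_i)
\end{equation}
for every monomial $c$ in the Pontryagin classes with $|c|>n$. If $V_0$ is the trivial representation, the bundle has structure group $\Diff(W_g,D)$.
\end{thm}
\begin{proof}
The map gives a principal $C$--bundle $\tilde B\to B$ and an equivariant family $(f,\gamma):\tilde B\to Y$. We may assume that the family is smooth.

\smallskip\noindent\textbf{Step 1 -- Building the bundle:}
At a point of $\tilde B$, let $f_i$ be the restriction of $f$ to the $i$--th sphere. Parallel transport along $\gamma$ identifies the normal bundle of $f_i$ with the orthogonal complement of the image of $\tau$. The map $t_i^{-1}$ identifies this complement with the normal bundle of $\iota_i$.

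Choose one small radius for the whole compact family. Remove the open tubes of that radius around $f_i(X)\subseteq S^{V_0}$ and $\iota_i(X)\subseteq S^{V_i}$, and glue their boundaries by the above isometries of normal bundles. The construction is $C$--equivariant, so it descends to a bundle over $B$, oriented by $V_0$. If $V_0$ is trivial, a small disc around $\infty\in S^{V_0}$ misses all the tubes and gives a trivial disc subbundle.

\smallskip\noindent\textbf{Step 2 -- Identifying the fiber:}
As $Y$ is connected, we may work at any point of $Y$. Choose a homotopy $t_i^s$ from a constant map $t_i^0$ to $t_i^1=t_i$, and use $t_i^0$ to identify the Euclidean spaces $V_i$ and $V_0$. Let the $f_i$ be translates of the $\iota_i$ lying in disjoint balls, and let $\gamma_s=t_i^s\circ d\iota_i$.

If $P_s$ denotes parallel transport, then $(t_i^s)^{-1}P_s$ is a path of automorphisms of the normal bundle of $\iota_i$ from the identity to the gluing map. So the $i$--th gluing is a connected sum with the double of the complement of a tube around $\iota_i(X)\subseteq S^{2n}$. This sphere is unknotted by general position. The complement is therefore $D^n\times S^n$, and its double is $S^n\times S^n$.

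\smallskip\noindent\textbf{Step 3 -- Computing the classes:}
On the bundle $\tilde B\times_CS^{V_i}$, the class $c(T_\pi)=c(V_i)$ is pulled back from $BC$. Each bundle of tubes retracts onto $\tilde B\times_CX$, whose map to $BC$ factors up to homotopy through $X/C$. Since $\dim X/C<n$, the class $c(T_\pi)$ vanishes on all bundles of tubes. By Lemma \ref{Additive}, removing them and regluing does not change the total of $\kappa_{ec}$. Example \ref{Sphere} now gives \eqref{eq:model}.
\end{proof}

\subsection{Admissible weights}
\begin{defn}
Complex $C$--representations $V_0,\dots,V_g$ of complex dimension $n$ are \emph{admissible} in the following two cases:
\begin{enumerate}[label=(\alph*)]
\item $n=2$, $C=S^1$, and the two weights of each $V_i$ are odd and coprime;
\item $n\geq4$, $C=\Z/\ell$ with $\ell>n$, all weights are non-zero in $\F_\ell$, and $p_j(V_0)=\dots=p_j(V_g)$ for $1\leq j\leq m$.
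\end{enumerate}
In both cases we also allow $V_0$ to be trivial, keeping the condition on the $p_j$ in (b).
\end{defn}

\begin{prop}\label{Data}
Admissible representations extend to a gluing datum. If $V_0$ is not trivial, then $C$ has a fixed point in $Y$.
\end{prop}
\begin{proof}
\textbf{Case (a).} Let $\rho_i:S^1\to U(2)$ define $V_i$. The weights are coprime, so we can take $\iota_i$ to be a free orbit. Put $t_i(z)=\rho_0(z)\rho_i(z)^{-1}$. The weights of each $\rho_i$ have even sum, so this loop is null-homotopic in $SO(4)$. If $V_0$ is not trivial, $g$ distinct free orbits give an equivariant embedding $f:X_g\to V_0$.

\textbf{Case (b).} When the weights are non-zero, $C$ acts freely on the $(2n-2)$--connected space $V_i\setminus0$. So there is an equivariant map $X\to V_i\setminus0$. We make the induced map of quotients an embedding by general position. This gives $\iota_i$, and likewise an equivariant embedding $f:X_g\to V_0$ if $V_0$ is not trivial.

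To find $t_i$, regard the $V_i$ as bundles on the lens space $L=S^{n+1}/C$. Let $H$ be the standard line bundle and $y=H-1\in K(L)$. As $H$ comes from $\mathbb{CP}^{n/2}$, we have $y^{n/2+1}=0$. Since $\ell>n$, the relation $(1+y)^\ell=1$ then gives $\ell y=0$. Thus $x=\log(1+y)$ is defined, and $H^w=\exp(wx)$. A representation $V$ with weights $w_1,\dots,w_n$ therefore satisfies
\[V\otimes_\R\CC=2n+\sum_{j=1}^m\frac{2}{(2j)!}\,(w_1^{2j}+\dots+w_n^{2j})\,x^{2j}.\]
By Newton's identities this class is the same for all the $V_i$. Hence $V_i-V_0\in KO(L)$ is killed by $2$. It is also killed by $\ell$, being the realification of a multiple of $y$, so it is zero.

As $2n>\dim L$, the real bundles $V_i$ and $V_0$ are isomorphic. An isometric isomorphism is an equivariant map $S^{n+1}\to\Isom(V_i,V_0)$. Its restriction $t_i$ to $X\subseteq S^{n+1}$ is null-homotopic.

\smallskip
In both cases, if $V_0$ is not trivial, $df$ and $\tau$ are sections of a bundle over $X_g/C$ with $n$--connected fiber. So they are joined by an equivariant path $\gamma$, and $(f,\gamma)$ is a fixed point.
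\end{proof}

\begin{xmpl}
Let $n=2$, and let $V_i$ have odd coprime weights $a_i,b_i>1$ for $0\leq i\leq g$. At a fixed point of $Y$, the construction gives a circle action on $\#^g(S^2\times S^2)$ with $2g+2$ fixed points. Its tangential weight graph has $g+1$ components. The $i$--th consists of two vertices of opposite sign, joined by two edges labeled $a_i$ and $b_i$. The $2g+2$ labels can be varied independently.
\end{xmpl}

\section{Embedding spaces for the trivial representation}\label{sec:emb}
In this section $V_0=\R^{2n}$ is trivial, so $C$ acts freely on $Y$. The following theorem replaces the missing fixed point. All it uses about $\tau$ is that it is $C$--invariant.

\begin{thm}\label{Euler}
Suppose that $V_0$ is trivial.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item For every $N$ there is an $\ell_0=\ell_0(n,g,N)$ such that, if $C=\Z/\ell$ with $\ell>\ell_0$, then $u^N\neq0$ in $H^{2N}(Y_{hC};\F_\ell)$.
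\item If $n=2$ and $C=S^1$, then $u$ is not nilpotent in $H^*(Y_{hC};\Q)$.
\end{enumerate}
\end{thm}

Before the proof, we recall what is needed from embedding calculus. For $U\subseteq X_g$ open, let $F(U)$ be the kernel of the augmentation on the integral singular chains of $Y(U)$. Let $\mathcal O_k(U)$ be the poset of open subsets of $U$ diffeomorphic to a disjoint union of at most $k$ open balls. Put
\[T_kF(U)=\holim_{U'\in\mathcal O_k(U)}F(U').\]
We use the standard cosimplicial model for the homotopy limit. It is degreewise torsion-free, and it is strictly functorial for inclusions and for the action of $C$. Since $Y(\varnothing)$ is a point, $T_kF(\varnothing)=0$.

\begin{prop}[Weiss]\label{Weiss}
The following hold:
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item The map $F(U)\to T_kF(U)$ is a quasi-isomorphism for $U\in\mathcal O_k(X_g)$.
\item Let $\{U_a\}_{a\in I}$ be a finite open cover of $U$ such that every set of at most $k$ points of $U$ lies in some $U_a$. Put $U_J=\bigcap_{a\in J}U_a$. Then
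\[T_kF(U)\to\holim_{\varnothing\neq J\subseteq I}T_kF(U_J)\]
is a quasi-isomorphism.
\item For every $d$, the map $F(X_g)\to T_kF(X_g)$ is an isomorphism on homology in degrees $\leq d$ once $k$ is large enough.
\end{enumerate}
\end{prop}

Parts (a) and (b) are the general properties of Taylor approximations, see \cite[Thm.\ 5.2 and Sec.\ 6]{W99} and \cite{BW}. They are stated there for spaces, and they apply to chain complexes through the Dold--Kan spaces of all shifts.

Part (c) is the convergence theorem of \cite{W04}. That theorem concerns the homology of the homotopy fiber of the map from embeddings to immersions of a closed manifold $Z$ in $\R^q$, for $q\geq2\dim Z+2$. Here $q=2n$ and $\dim Z=n-1$. By the Smale--Hirsch theorem and the connectedness of $\Mono(X_g)$, our functor $Y$ is equivalent to this homotopy fiber. In particular, the number $k$ in (c) does not depend on $\tau$.

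\begin{lem}\label{Cover}
Let $C=\Z/\ell$ with $\ell>nk$. There is an open set $U\subseteq X_g$ such that $\bigcap_{a\in C}aU=\varnothing$ and every set of at most $k$ points lies in some translate $aU$.
\end{lem}
\begin{proof}
Consider the closed set
\[Z=\{z\in X:\ |z_j|^2\geq2/n\text{ and }\arg z_j\in[0,2\pi/\ell]\text{ for some }j\}.\]
Every $C$--orbit meets $Z$ in at least one and at most $n$ points. Let $U$ be the complement of $Z\times\{1,\dots,g\}$. Each point of $X_g$ is then missed by at least one and at most $n$ of the $\ell$ translates of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Euler}]
For (i), choose $k$ as in Proposition \ref{Weiss}(c) for $d=2N$, and put $\ell_0=nk$. Take the cover $U_a=aU$, $a\in C$, of Lemma \ref{Cover}. The homotopy limit in Proposition \ref{Weiss}(b) is computed by the finite alternating \v Cech complex
\[G=\operatorname{Tot}\Big(\bigoplus_{\varnothing\neq J\subseteq C}T_kF(U_J)\otimes\Lambda^{|J|}\Z^J\Big).\]
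So we have a $C$--equivariant chain map $F(X_g)\to G$ whose cone has no homology in degrees $\leq2N$. This remains true after tensoring with $\F_\ell$, which we now do without changing notation.

The term $J=C$ is zero, because $U_C=\varnothing$. Since $\ell$ is prime, $C$ permutes the other non-empty subsets freely. Filtering by $|J|$ thus gives a finite filtration of $G$ whose quotients are complexes induced from the trivial group.

For a complex $Q$ of $\F_\ell[C]$--modules, write $H_C^*(Q)=\operatorname{Ext}^*_{\F_\ell[C]}(Q,\F_\ell)$, computed in the derived category. By Shapiro's lemma, $u$ acts as zero on $H^*_C$ of an induced complex. Hence a power of $u$ kills $H_C^*(G)$.

Let $Q$ be the singular chain complex of $Y$ over $\F_\ell$, so that $H^*_C(Q)=H^*(Y_{hC})$. Push the sequence $0\to F(X_g)\to Q\to\F_\ell\to0$ out along $F(X_g)\to G$, obtaining
\[0\to G\to Q'\to\F_\ell\to0.\]
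The connecting map $H_C^{*-1}(G)\to H^*(BC)$ commutes with $u$, and $u$ acts injectively on $H^*(BC)$. So the connecting map is zero, and $H^*(BC)\to H_C^*(Q')$ is injective. The cone of $Q\to Q'$ has no homology in degrees $\leq2N$, so $H_C^{2N}(Q')\to H_C^{2N}(Q)$ is injective too. This proves (i).

For (ii), we first check that each $H_j(Y;\Z)$ is finitely generated. Here $X_g$ is a union of circles. Choose $k+1$ disjoint closed sets, each meeting every circle in an arc. Their complements form a cover as in Proposition \ref{Weiss}(b), and all intersections are finite unions of open arcs. A union of $s>k$ open arcs is in turn covered by its subunions of $s-1$ arcs. Thus $T_kF(X_g)$ is an iterated finite homotopy limit of complexes $F(U')$ with $U'\in\mathcal O_k(X_g)$. Each such $Y(U')$ is equivalent to a configuration space of $\R^4$, which has finitely generated homology. The claim follows from Proposition \ref{Weiss}(c).

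It follows that $H^{2N}(Y_{hS^1};\Z)\otimes\Q=H^{2N}(Y_{hS^1};\Q)$. If $u^N$ vanished rationally, it would be an integral torsion class. It would then vanish in $H^{2N}(Y_{h\Z/\ell};\F_\ell)$ for all large $\ell$, contradicting (i).
\end{proof}

\section{Tangential weight data for the universal bundle}\label{sec:weights}
Let $R$ be $R^*(W_g)$ or $R^*(W_g,D)$. We call these the closed case and the disc case. Let $R_e\subseteq R$ be the subring generated by the classes $\kappa_{ec}$.

\subsection{The algebra at a complex point}
Let $L_j$ denote the Hirzebruch polynomials. They are determined by
\[L_t(p)=\sum_{j\geq0}L_j(p)\,t^{2j}=\prod_{a=1}^n w_at\coth(w_at),\qquad p_j=\sigma_j(w_1^2,\dots,w_n^2).\]

\begin{prop}\label{Algebra}
Let $x_1,\dots,x_s\in R$ be algebraically independent. Then there are a homomorphism $\varphi:R\to\CC$ with $\varphi(x_1),\dots,\varphi(x_s)$ algebraically independent over $\Q$, a commutative $\CC$--algebra $A$ of dimension $2g+2$, a linear form $\int:A\to\CC$, and elements $e,p_1,\dots,p_n\in A$ with $p_n=e^2$, such that:
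\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $\varphi(\kappa_c)=\int c(e,p)$ for all $c$;
\item the pairing $(a,b)\mapsto\int ab$ is non-degenerate, and $\int ea=\tr(a)$ is the trace of multiplication by $a$;
\item $p_1,\dots,p_m$ are scalars;
\item $\int L_j(p)=0$ for all $j\geq0$;
\item in the disc case, some homomorphism $A\to\CC$ sends $e$ and all $p_j$ to $0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B$ be the classifying space in question. Let $B'\to B$ be the covering given by the kernel of the action on $H^n(W_g;\Z)$. Its deck group lies in $GL_{2g}(\Z)$ and so has finite rational cohomological dimension. By the spectral sequence of the covering, the kernel of $H^*(B;\Q)\to H^*(B';\Q)$ is nilpotent. So the $x_i$ stay algebraically independent on $B'$.

Let $\pi:E\to B'$ be the universal bundle, pulled back. In its Serre spectral sequence the top class of the fiber survives, since $e$ restricts to $2g+2$ times that class. For $x\in H^n(W_g;\Q)$ we get $0=d_{n+1}(x^2)=2\,d_{n+1}(x)\otimes x$, so $x$ survives. By the Leray--Hirsch theorem, $H^{\mathrm{even}}(E)$ is free over $H^{\mathrm{even}}(B')$ on a homogeneous basis $b_1=1,b_2,\dots,b_{2g+2}$.

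The matrix $\pi_!(b_ib_j)$ has a non-zero rational determinant, by Poincar\'e duality on the fiber and by degrees. So there is a dual basis $b_i^\vee$. The class of the diagonal in $E\times_{B'}E$ is $\sum b_i\otimes b_i^\vee$, and it restricts to $e$ on the diagonal. Hence $\pi_!(ea)=\sum\pi_!(ab_ib_i^\vee)=\tr(a)$.

For $1\leq j\leq m$, the class $p_j$ has degree at most $n$ and vanishes on the stably parallelizable fiber. So it comes from $B'$.

Next, $H_*(B';\Q)$ is spanned by maps from closed stably parallelizable manifolds $Z$. The value of $\kappa_{L_j}$ on such a $Z$ is the signature of the total space over $Z$. The monodromy is trivial on cohomology, so by \cite{CHS} this equals $\operatorname{sign}(Z)\operatorname{sign}(W_g)=0$. Thus all $\kappa_{L_j}$ vanish on $B'$. In the disc case, the center of the disc is a section along which $T_\pi$ is trivial.

Choose a countable subalgebra $S\subseteq H^{\mathrm{even}}(B')$ containing the coordinates of the $b_ib_j$, of $e$ and of the $p_j$, as well as the values of $\pi_!$ and of the section on the $b_i$. It contains the image of $R$. Choose a prime ideal of $S$ meeting $\Q[x_1,\dots,x_s]$ only in $0$, and embed its residue field in $\CC$. This defines $\varphi$ on $S$, and we take $A=(\bigoplus_iSb_i)\otimes_S\CC$.
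\end{proof}

\subsection{Fixed points and weights}
Write $A=\prod_\alpha A_\alpha$ as a product of local algebras, and let $d_\alpha=\dim A_\alpha$. Let $\int_\alpha$ be the restriction of $\int$ to $A_\alpha$. Let $e_\alpha$ and $p_{\alpha,j}$ be the images of $e$ and $p_j$ in the residue field $\CC$ of $A_\alpha$.

\begin{defn}
We call the indices $\alpha$ \emph{fixed points}, and we call $\alpha$ \emph{isolated} if $d_\alpha=1$. The \emph{weights} at $\alpha$ are complex numbers $w_{\alpha,1},\dots,w_{\alpha,n}$ chosen so that
\[\sigma_j(w_{\alpha,1}^2,\dots,w_{\alpha,n}^2)=p_{\alpha,j},\qquad w_{\alpha,1}\cdots w_{\alpha,n}=e_\alpha.\]
Let $K\subseteq\CC$ be the field generated by all the weights.
\end{defn}

If $\alpha$ is isolated, then $\int_\alpha e=1$, so $e_\alpha\neq0$ and $\int_\alpha1=1/e_\alpha$. Otherwise, the maximal ideal $\mathfrak m$ of $A_\alpha$ is non-zero. For $a\in\mathfrak m$ and $b\in A_\alpha$ we have $\int eab=\tr(ab)=0$, so $e\mathfrak m=0$. It follows that the component of $e$ in $A_\alpha$ lies in $\mathfrak m$ and has square zero.

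The trace formula also gives
\begin{equation}\label{eq:trace}
\varphi(\kappa_{ec})=\sum_\alpha d_\alpha\,c(e_\alpha,p_\alpha)\in K.
\end{equation}
The next lemma supplies the edges of the weight graph.

\begin{lem}\label{Edges}
Every weight $w$ at an isolated fixed point $\alpha$ has a non-zero rational multiple that is a weight at another fixed point.
\end{lem}
\begin{proof}
The function $(p,t)\mapsto L_t(p)$ is holomorphic wherever no $w_at$ lies in $\pi i\Z\setminus\{0\}$. For any fixed point $\beta$, the function $\int_\beta L_t(p)$ is a finite linear combination of its partial derivatives in $p$, evaluated at $p_\beta$. So it is holomorphic at $t$ unless some $w_{\beta,a}t$ lies in $\pi i\Z\setminus\{0\}$. By Proposition \ref{Algebra}(iv) and analytic continuation,
\begin{equation}\label{eq:sign}
\sum_\beta\int_\beta L_t(p)=0.
\end{equation}
The term of $\alpha$ is $t^n\prod_a\coth(w_{\alpha,a}t)$. Put $t_0=\pi iN/w$, where $N$ is a positive integer clearing the denominators of all those ratios $w_{\alpha,a}/w$ that are rational. At $t_0$, the factors with rational ratio have poles, and the other factors are finite and non-zero. So the term of $\alpha$ has a pole at $t_0$. Some other term must be singular there, which proves the lemma.
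\end{proof}

\begin{prop}\label{UpperK}
The transcendence degree of $K$ over $\Q$ is at most $n+gr$ in the closed case and at most $gr$ in the disc case.
\end{prop}
\begin{proof}
Let $K_0\subseteq K$ be generated by the scalars $p_1,\dots,p_m$. Choose a transcendence basis $\mathcal B$ of $K$ over $K_0$ consisting of weights. Let $\mathcal B_\alpha$ be the set of those elements of $\mathcal B$ that have a non-zero rational multiple among the weights at $\alpha$.

The weights at $\alpha$ are algebraic over $K_0(p_{\alpha,m+1},\dots,p_{\alpha,n})$, so $|\mathcal B_\alpha|\leq r$. By Lemma \ref{Edges}, each element of $\mathcal B$ lies in two of the $\mathcal B_\alpha$, or in one with $d_\alpha\geq2$. Therefore
\[2|\mathcal B|\leq\sum_\alpha d_\alpha|\mathcal B_\alpha|\leq(2g+2)r,\]
and $\trdeg K\leq m+(g+1)r=n+gr$.

In the disc case, Proposition \ref{Algebra}(v) gives a fixed point $\alpha$ whose weights all vanish. It has $d_\alpha\geq2$ and $\mathcal B_\alpha=\varnothing$, and it forces $K_0=\Q$. The same count gives $\trdeg K\leq gr$.
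\end{proof}

\subsection{The four-dimensional case}
\begin{prop}\label{Four}
If $n=2$, then $\varphi(R)\subseteq K$.
\end{prop}
\begin{proof}
By \eqref{eq:trace}, it is enough to show that $\int h(p_1)\in K$ for every rational polynomial $h$. An isolated fixed point contributes $h(p_{\alpha,1})/e_\alpha\in K$. Let $\Lambda(h)$ be the total contribution of the other fixed points.

Each of those has weights of the form $(v,0)$, and there $p_1-v^2$ is nilpotent. Let $v_1,\dots,v_q$ be the non-zero values of $v$ that occur, listed once each up to sign. Then $\Lambda$ is a finite combination of derivatives at $0$ and at the $v_s^2$. Using $x=\sqrt{p_1}$ as a local coordinate near $v_s^2$, we can write it as a finite sum
\[\Lambda(h)=\sum_j\mu_{0,j}\,h^{(j)}(0)+\sum_{s=1}^q\sum_j\mu_{s,j}\,\frac{d^j}{dx^j}\Big(\frac{h(x^2)}{x}\Big)\Big|_{x=v_s}.\]
We must show that all the coefficients $\mu$ lie in $K$.

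At these fixed points $p_2=e^2=0$, so $L_t=h_t(p_1)$ with $h_t(x^2)=xt\coth(xt)$. We find
\[\Lambda(h_t)=\sum_j\mu_{0,j}\,\beta_j\,t^{2j}+\sum_{s,j}\mu_{s,j}\,t^{j+1}\coth^{(j)}(v_st),\]
where the $\beta_j$ are non-zero rational numbers. By \eqref{eq:sign}, the left side is minus the contribution of the isolated fixed points, so its Taylor coefficients lie in $K$. The functions $t^{2j}$ and $t^{j+1}\coth^{(j)}(v_st)$ also have Taylor coefficients in $K$.

These functions are linearly independent over $\CC$. Indeed, suppose a relation involves some $v_s$, and take one of largest absolute value. At $t=\pi i/v_s$, only the functions with this index $s$ have poles, and their orders $j+1$ are distinct. This is a contradiction. So the $\mu$ are the unique solution of a linear system over $K$, and they lie in $K$.
\end{proof}

\section{Krull dimension for $W_g^{2n}$}\label{sec:krull}
\subsection{Algebraically independent classes}
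\begin{prop}\label{Lower}
The following hold:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item The $gr$ classes $\kappa_{ep_jp_n^a}$ with $m<j\leq n$ and $0\leq a<g$ are algebraically independent in $R^*(W_g,D)$.
\item The classes $\kappa_{ep_jp_n^a}$ with $m<j\leq n$ and $0\leq a\leq g$, together with the classes $\kappa_{ep_jp_n}$ with $1\leq j\leq m$, are algebraically independent in $R^*(W_g)$. There are $n+gr$ of them.
\end{enumerate}
\end{prop}
\begin{proof}
For admissible representations, write $p_j(V_i)=q_{i,j}u^{2j}$. Formula \eqref{eq:model} applies to every listed class and gives
\[\kappa_{ep_jp_n^a}=2\sum_{i=0}^gq_{i,j}\,q_{i,n}^a\;u^{2j+2na}.\]
For (i) we take $V_0$ trivial, so that $q_{i,j}=0$ when $i=0$ or $j\leq m$. For (ii) we take $V_0$ non-trivial, and then $q_{i,j}=q_j$ is independent of $i$ for $j\leq m$.

Regard the remaining $q$'s as indeterminates. There are as many of them as there are listed classes. The sums with $j=n$ are the first power sums of the $q_{i,n}$, so the $q_{i,n}$ are algebraic over the field generated by the sums. The other variables are then recovered by inverting a Vandermonde matrix or, for $j\leq m$, by dividing by $\sum_iq_{i,n}$. Hence the sums are algebraically independent polynomials.

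Suppose the classes satisfy a relation $P(\kappa)=0$. We may take $P\neq0$ integral and homogeneous of cohomological degree $2N$. Substitution gives a non-zero integral polynomial $\tilde P(q)$, and on each model bundle
\[P(\kappa)=\tilde P(q)\,u^N.\]
We have $u^N\neq0$ on $Y_{hC}$. In (ii) this holds because the fixed point of Proposition \ref{Data} gives a section of $Y_{hC}\to BC$. In (i) it is Theorem \ref{Euler}, provided $\ell>\ell_0$ when $C$ is finite. A non-zero class with field coefficients is detected on a finite complex, and so on a compact manifold $B$. It remains to choose the weights.

\textbf{Case $n=2$.} Weights $a_i,b_i$ give $q_{i,1}=a_i^2+b_i^2$ and $q_{i,2}=a_i^2b_i^2$. Pairs of distinct odd primes are Zariski dense in $\CC^2$. So there are admissible weights with $\tilde P(q)\neq0$, a contradiction.

\textbf{Case $n\geq4$.} The listed classes are defined integrally, and by Proposition \ref{Kupers} the integral class $P(\kappa)$ is torsion. After multiplying $P$ by a positive integer, $P(\kappa)$ vanishes integrally, and so modulo every prime.

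Give the indeterminates non-zero integer values with $\tilde P(q)\neq0$. There are infinitely many primes $\ell$ modulo which all the polynomials
\[z^{2n}-q_{i,1}z^{2n-2}+q_{i,2}z^{2n-4}-\dots+q_{i,n}\]
split into linear factors. Choose such an $\ell$ larger than $n$, $\ell_0$, $|\tilde P(q)|$ and all $|q_{i,n}|$. Write the $i$--th polynomial as $\prod_a(z^2-w_{i,a}^2)$ over $\F_\ell$. The representations with weights $w_{i,a}$ are admissible and have the prescribed $q_{i,j}$ modulo $\ell$. So $P(\kappa)\neq0$ in $H^{2N}(B;\F_\ell)$, a contradiction.
\end{proof}

\subsection{Summary}
We now assemble the two bounds.

\begin{proof}[Proof of Theorem A]
By Proposition \ref{Lower}, $\trdeg R_e$ is at least $n+gr$ in the closed case and at least $gr$ in the disc case. With Proposition \ref{FinGen}, this proves (i).

Apply Proposition \ref{Algebra} to algebraically independent elements of $R_e$. Their images lie in $K$ by \eqref{eq:trace}, so Proposition \ref{UpperK} bounds their number. This proves (iii). When $n=2$, Proposition \ref{Four} lets us argue in the same way with elements of $R$, which proves (ii).
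\end{proof}

\begin{proof}[Proof of Corollary B]
Replace the trivial disc bundle in the universal bundle over $B\Diff(W_g,D)$ by the trivial bundle whose fiber is $M$ minus an open disc. This gives a map
\[B\Diff(W_g,D)\to B\Diff^+(M\#W_g).\]
Let $c$ be a monomial of positive degree in the Pontryagin classes. It vanishes on the bundle of boundary spheres. For each of the two trivial pieces, $\kappa_{ec}$ has positive degree and is pulled back from a point, so it is zero. By Lemma \ref{Additive}, $\kappa_{ec}$ pulls back to $\kappa_{ec}$. Hence the classes of Proposition \ref{Lower}(i) are algebraically independent in $R^*(M\#W_g)$.
\end{proof}

\end{document}
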